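\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\jx}{\langle x\rangle}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of decay for Schr\"odinger]{A short proof of local energy decay for the Schr\"odinger equation outside a trapping obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two decay theorems of Burq and Ducomet for the Schr\"odinger equation in an exterior domain: logarithmic decay for arbitrary trapping, and polynomial decay in weighted spaces for weak trapping. The proof covers all dimensions $d\geq2$ and yields a sharper smoothing estimate.

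\smallskip\noindent\textsc{R\'esum\'e.}
Nous donnons une preuve courte des deux th\'eor\`emes de d\'ecroissance de Burq et Ducomet pour l'\'equation de Schr\"odinger dans un domaine ext\'erieur. Elle vaut en toute dimension $d\geq 2$ et fournit un effet r\'egularisant plus pr\'ecis.
\end{abstract}
\maketitle

\section{Introduction}

The rate at which a wave leaves the neighbourhood of an obstacle depends on the rays that the obstacle traps. For the Schr\"odinger equation in an exterior domain $\Omega\subset\R^d$,
\begin{equation}\label{schrod}
(i\partial_t+\Delta)u=0,\qquad u|_{\partial\Omega}=0,\qquad u|_{t=0}=u_0,
\end{equation}
the case without trapped rays was treated in \cite{T}.

\begin{theo}[Tsutsumi]
If $d\geq3$, $\Omega$ is non-trapping and $\chi\in C_0^\infty(\R^d)$, then the propagator $U(t)$ of \eqref{schrod} satisfies $\|\chi U(t)\chi\|_{L^2\to L^2}\leq Ct^{-d/2}$ for $t>1$.
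\end{theo}

Burq and Ducomet \cite{BD} allowed trapping and variable coefficients. They deduced logarithmic decay from Burq's exponential resolvent bound, and weighted polynomial decay from a polynomial resolvent bound. Their proof uses expansions of the resolvent at zero energy, which depend on the parity of $d$, a splitting of frequencies by Gaussian convolution followed by several contour deformations, and interpolation. The weights are then inserted by gluing with the estimates of Bony and H\"afner \cite{BH}, and local smoothing makes up for the derivative lost in the gluing.

Another approach, through Mourre theory and powers of the resolvent, allows general long range coefficients. In this way Bouclet \cite{Bo} proved logarithmic decay for $d\geq3$ without obstacle. Bouclet and Burq \cite{BB} obtained the rate $t^{-d/2}$, for bounded energies or non-trapping geometries, with weights $\jx^{-s}$, $s>[d/2]+2$; see also \cite{Ro}.

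The aim of this note is to prove both theorems of \cite{BD}, from the same high energy input, without these tools. There are two simplifications.
\begin{itemize}
\item No expansion at zero energy is needed. An upper bound for the resolvent in a sector is enough, and it follows from one integration by parts for the complex scaled operator (Section~\ref{s.low}).
\item No gluing is needed. A wave of energy $E$ that starts in the ball $|x|\leq t\sqrt E/3$ has left it at time $t$, as a single contour shift shows. Outside this ball the weight itself provides the decay (Section~\ref{s.weak}).
\end{itemize}

Several ingredients are borrowed. Cutting the spectrum at a time dependent energy and deforming the contour in Stone's formula is the method of Popov and Vodev \cite{PV}, also used in \cite{Sh}; Section~\ref{s.log} is an instance of it. Coercivity of complex scaled forms is familiar in the study of perfectly matched layers, see \cite{Ha}. The expansion in distorted plane waves goes back to Ikebe \cite{I}, and we reprove what we need of it. Proposition~\ref{p.vel} is a minimal velocity estimate in the spirit of \cite{HSS}, and its proof uses a finite almost analytic extension, as does \cite[Section~3]{BD}. Summation over dyadic low energies is used in \cite{BH}.

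\section{Hypotheses and results}

Let $d\geq2$ and $B_r=\{|x|<r\}$. Let $\Theta\subset B_a$ be the closure of a smooth open set, possibly empty, such that $\Omega=\R^d\setminus\Theta$ is connected. We consider the Dirichlet realization of
\[
P=-\varrho^{-1}\dv(A\nabla)
\]
in $\cH=L^2(\Omega,\varrho\,dx)$. The function $\varrho$ and the real symmetric matrix $A$ are smooth on $\overline\Omega$ and uniformly positive. We write $(\cdot,\cdot)$ for the scalar product of $\cH$, linear in the first variable, and $\|\cdot\|$ for the norms of $\cH$ and $\mathcal L(\cH)$. At infinity we make one of the two assumptions of \cite{BD}, the first of which implies the second.
\begin{itemize}
\item[(E)] $\varrho=1$ and $A=I$ outside $B_a$.
\item[(AE)] For some $R_0,\theta_0,\epsilon_0,\nu>0$, the coefficients extend holomorphically to
\[
\{r\omega:\ \omega\in\mathbb C^d,\ \operatorname{dist}(\omega,\mathbb S^{d-1})<\epsilon_0,\ |r|\geq R_0,\ |\arg r|\leq\theta_0\},
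\]
where $\partial^\alpha(\varrho-1)$ and $\partial^\alpha(A-I)$ are $O(|x|^{-\nu-|\alpha|})$ for $|\alpha|\leq1$.
\end{itemize}

Put $R(z)=(P-z)^{-1}$ for $\Ima z>0$, and $R_\chi(z)=\chi R(z)\chi$ for real $\chi\in C_0^\infty(\R^d)$. We always write $E=\Rea z$. We use two classical facts, valid under (AE).

\smallskip
\emph{Absence of eigenvalues.} The operator $P$ has no eigenvalue. This is clear at $0$. At positive energies it follows from unique continuation together with Rellich's theorem under (E), or \cite{KT} under (AE).

\smallskip
\emph{Complex scaling} (\cite{SZ}, \cite[Section 5]{Sj}; see the summary in \cite[Section 1]{BP}). Fix a small $\theta>0$. Then $R(z):\cH_{\rm comp}\to H^2_{\rm loc}(\overline\Omega)$ continues meromorphically to $|\arg z|<2\theta$. Let $\vartheta(r)$ be smooth, equal to $0$ for $r\leq T_0$ and to $\theta$ for $r\geq T$, with $0\leq r\vartheta'\leq\epsilon$, where $T_0$ is large and $\epsilon$ is small. Put $F(x)=e^{i\vartheta(|x|)}x$ and
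\begin{equation}\label{scaled}
\begin{gathered}
P_\theta=-\tilde\varrho^{-1}\dv(\tilde A\nabla),\\
\tilde\varrho=(\det F')\,\varrho\circ F,\qquad \tilde A=(\det F')\,(F')^{-1}(A\circ F)(F')^{-\mathsf T}.
\end{gathered}
\end{equation}
For $|\arg z|<2\theta$, the operator $P_\theta-z:D(P)\to\cH$ is Fredholm of index $0$, and $R_\chi(z)=\chi(P_\theta-z)^{-1}\chi$ if $\supp\chi\subset B_{T_0}$.

\smallskip
For arbitrary trapping, the high energy input is the following result of \cite{B1,B2}, recalled in \cite[Theorem 2]{BD}.

\begin{theo}[Burq]\label{t.burq}
Assume (AE) and let $\chi\in C_0^\infty(\R^d)$. There are $C,\gamma_0>0$ such that $R_\chi$ has no pole in $\{E\geq C,\ |\Ima z|\leq e^{-\gamma_0\sqrt E}\}$, and $\|R_\chi(z)\|\leq Ce^{\gamma_0\sqrt E}$ in this set.
\end{theo}

The first result is \cite[Theorems 4 and 7]{BD}.

\begin{theo}\label{t.log}
Assume (AE). Let $k,R_1,R_2>0$ and $\chi\in C_0^\infty(\R^d)$. For $t>1$,
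\begin{equation}\label{log1}
\|\chi e^{-itP}(1-iP)^{-k}\chi\|\leq C(\log t)^{-2k},
\end{equation}
and, for all $u_0\in D(P^k)$ supported in $B_{R_1}$,
\begin{equation}\label{log2}
\|e^{-itP}u_0\|_{L^2(\Omega\cap B_{R_2})}\leq C(\log t)^{-2k}\|(1+P)^ku_0\|.
\end{equation}
\end{theo}

Weak trapping is expressed by the following assumption, where $N\geq-\frac12$.
\begin{itemize}
\item[$(H_N)$] For some $\chi\in C_0^\infty(\R^d)$ equal to $1$ near $\overline{B_a}$ and some $c,C>0$, $R_\chi$ has no pole in $\{E\geq C,\ |\Ima z|\leq cE^{-N}\}$, and $\|R_\chi(z)\|\leq CE^N$ in this set.
\end{itemize}
The second result is \cite[Theorem 5]{BD}, with a stronger second part.

\begin{theo}\label{t.weak}
Assume (E) and $(H_N)$, and let $t\geq1$.
\begin{itemize}
\item If $N>0$, $k>0$ and $s>d/2$, then
\begin{equation}\label{weak1}
\bigl\|\jx^{-s}e^{-itP}(1-iP)^{-k}\jx^{-s}\bigr\|\leq C\max\Bigl(t^{-d/2},\Bigl(\frac{\log t}t\Bigr)^{k/N}\Bigr).
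\end{equation}
\item If $-\frac12\leq N<0$, $s\geq d/2$ and $k\leq s$, then
\begin{equation}\label{weak2}
\bigl\|\jx^{-s}e^{-itP}(1-iP)^{k/2}\jx^{-s}\bigr\|\leq CL\,t^{-d/2},
\end{equation}
where $L=1$ if $s>d/2$ and $L=1+\log t$ if $s=d/2$. The operator is initially defined on $C_0^\infty(\Omega)$.
\end{itemize}
\end{theo}

\begin{rem}
The second part in \cite{BD} has $s=d/2$, the range $k<d/2-(1+2N)$ and the rate $t^{-d/2+\epsilon}$. The expansions used there are given for $d\geq3$.
\end{rem}

\begin{rem}
Two normalizations of $k$ occur in \cite{BD}, and in each theorem only one of them is possible.

The smoothing factor is $(1-iP)^{k/2}$ in \cite[(3.2)]{BD}, but is printed $(1-iP)^k$ in their Theorem 5. No power $(1-iP)^\mu$ with $\mu>s/2$ is allowed, even for $P=-\Delta$ on $\R^d$. Indeed, at time $1$ the packet $e^{i\lambda x_1-|x|^2}$ sits at distance $2\lambda$ from the origin, so the norm is at least $c\lambda^{2\mu-s}$ for all large $\lambda$. Estimate \eqref{weak2} covers every $\mu\leq s/2$.

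Similarly, the norm in \cite[Theorem 4]{BD} is printed as that of $D(P^{k/2})$, whereas the hypothesis of that theorem, and Theorem 7 to which it is reduced, involve $D(P^k)$. The weaker norm is ruled out whenever $P$ has quasimodes of frequency $\lambda\to\infty$, with fixed compact support and error $e^{-c\lambda}$, since these stay in place until $\log t\sim c\lambda$.
\end{rem}

\begin{rem}
In \cite{BD}, assumption (AE) enters the logarithmic estimate through Theorem~\ref{t.burq}, and a low energy bound is quoted in addition (compare \cite[Remark 2.5]{BD}). Here the low energy bound is proved under (AE). Section~\ref{s.log} uses (AE) only through \eqref{res} and the absence of eigenvalues.
\end{rem}

\section{Resolvent estimates: from high energies to all energies}\label{s.low}

In the setting of Theorem~\ref{t.log} let $m(E)=e^{\gamma\sqrt E}$, with $\gamma=\gamma_0+2$. In that of Theorem~\ref{t.weak} let $m(E)=(1+E)^{N+1}$. In both cases $m$ is increasing.

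\begin{prop}\label{p.res}
For $c\in(0,1)$ small enough, $R_\chi$ has no pole in
\[
\cU=\{E+iy:\ E>0,\ |y|\leq cE/m(E)\},
\]
and
\begin{equation}\label{res}
\|R_\chi(z)\|\leq CE^{-1/2}m(E),\qquad z\in\cU.
\end{equation}
If $\Theta\neq\emptyset$, the factor $E^{-1/2}$ can be omitted.
\end{prop}

\begin{proof}
For large $E$ this is Theorem~\ref{t.burq} or $(H_N)$. Since $P$ has no eigenvalue, $yR(E+iy)\to0$ strongly as $y\downarrow0$, so $R$ has no pole on $(0,\infty)$. This settles the case of $E$ in a compact subset of $(0,\infty)$.

It remains to treat small $z$ with $|\arg z|\leq\theta/2$, where we take $d\theta\leq\pi/4$. We have $F'=e^{i\vartheta}(I+O(\epsilon))$. Hence, for $T_0$ large, \eqref{scaled} gives
\[
\tilde A=e^{i(d-2)\vartheta}A+O(\epsilon),\qquad\tilde\varrho=e^{id\vartheta}\varrho+O(\epsilon).
\]
For $u\in D(P)$, extended by zero to $\R^d$, put $\|u\|_z^2=\|\nabla u\|_{L^2}^2+|z|\|u\|_{L^2}^2$ and
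\[
\mathfrak a(u)=\int_\Omega\bigl((P_\theta-z)u\bigr)\bar u\,\tilde\varrho\,dx=\int_\Omega\bigl(\tilde A\nabla u\cdot\nabla\bar u-z\tilde\varrho|u|^2\bigr)dx .
\]
Then
\begin{align*}
-\Ima\bigl(e^{-i(d-1)\theta}\mathfrak a(u)\bigr)={}&\int\sin\bigl((d-1)\theta-(d-2)\vartheta\bigr)A\nabla u\cdot\nabla\bar u\,dx\\
&+|z|\int\sin\bigl(\arg z+d\vartheta-(d-1)\theta\bigr)\varrho|u|^2dx+O(\epsilon)\|u\|_z^2 .
\end{align*}
The first sine is at least $\sin\theta$ everywhere. The second is at least $\sin(\theta/2)$ outside $B_T$. Fixing $\epsilon$ small, and then $\vartheta$ and $T$, we get
\[
|\mathfrak a(u)|\geq c_0\|u\|_z^2-C|z|\|u\|^2_{L^2(B_T)},\qquad c_0>0.
\]
On the other hand, integrating $|u(x)|^2\leq2\int_\R|u\,\partial_1u|\,dx_1$ over $B_T$ gives
\begin{equation}\label{local}
\|u\|_{L^2(B_T)}^2\leq4T\|u\|_{L^2}\|\nabla u\|_{L^2}\leq2T|z|^{-1/2}\|u\|_z^2 .
\end{equation}
Thus $|\mathfrak a(u)|\geq\frac12c_0\|u\|_z^2$ for small $z$. So $P_\theta-z$ is injective, hence invertible, and $u=(P_\theta-z)^{-1}\chi g$ satisfies
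\[
\|u\|_z^2\leq C\|g\|\,\|u\|_{L^2(B_T)} .
\]
By \eqref{local}, $\|u\|_{L^2(B_T)}\leq C|z|^{-1/2}\|g\|$, which proves \eqref{res}. If $\Theta\neq\emptyset$, then $u$ vanishes on a fixed open subset of $B_T$, and we replace \eqref{local} by Poincar\'e's inequality $\|u\|_{L^2(B_T)}^2\leq C\|u\|_z^2$.
\end{proof}

\section{Proof of Theorem~\ref{t.log}}\label{s.log}

We may assume that $t$ is large and that $\chi$ is real and equal to $1$ on $B_{R_1}\cup B_{R_2}$. Let $f(z)=1$ or $f(z)=(1-iz)^{-k}$. Both are holomorphic for $E>0$ and bounded on $\cU$, where $|1-iz|$ is comparable to $1+E$. For $\Lambda\geq1$, Stone's formula reads
\[
\chi e^{-itP}f(P)1_{[0,\Lambda]}(P)\chi=\frac1{2\pi i}\int_0^\Lambda e^{-itz}f(z)\bigl(R_\chi(z)-R_\chi(\bar z)^*\bigr)dz .
\]
Let $\delta=c/m(\Lambda)$. Apart from the origin, the triangle with vertices $0$, $\Lambda(1-i\delta)$ and $\Lambda$ lies in $\cU$. The integrand is holomorphic there, and is $O(|z|^{-1/2})$ at the origin. We may therefore integrate along the other two sides, and \eqref{res} bounds the norm of the integral by
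\[
Cm(\Lambda)\Bigl(\int_0^\infty e^{-t\delta E}\frac{dE}{\sqrt E}+\int_0^\infty e^{-ty}dy\Bigr)\leq Cm(\Lambda)^{3/2}t^{-1/2}.
\]
For $\Lambda=(\log t/6\gamma)^2$ this is $Ct^{-1/4}$. For the remaining energies, the spectral theorem gives
\[
\|(1-iP)^{-k}1_{(\Lambda,\infty)}(P)\|\leq\Lambda^{-k},\qquad\|1_{(\Lambda,\infty)}(P)u_0\|\leq\Lambda^{-k}\|P^ku_0\| .
\]
The choice $f=(1-iz)^{-k}$ proves \eqref{log1}. Since $u_0=\chi u_0$, the choice $f=1$ proves \eqref{log2}.\qed

\section{Weak trapping. Proof of Theorem~\ref{t.weak}}\label{s.weak}

From now on (E) and $(H_N)$ hold, and $m(E)=(1+E)^{N+1}$.

\subsection{Analytic properties of the spectral measure}

Let $u,v\in\cH$ have bounded support. Since $P$ has no eigenvalue and $R$ has no pole on $(0,\infty)$, Stone's formula provides a density $p_{u,v}$ such that
\[
(g(P)u,v)=\int_0^\infty g(E)p_{u,v}(E)\,dE
\]
for all bounded Borel functions $g$.

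\begin{prop}\label{p.dens}
The function $p_{u,v}$ extends holomorphically to a neighbourhood of $\cU$. There are $C,q>0$ such that, for all $r>0$, all $u,v$ supported in $\overline{B_r}$ and all $E+iy\in\cU$,
\begin{equation}\label{dens}
|p_{u,v}(E+iy)|\leq CE^{\frac d2-1}(1+E)^q\,e^{r|y|/\sqrt E}\,\|u\|_{L^1}\|v\|_{L^1}.
\end{equation}
\end{prop}

\begin{proof}
Choose $b>a$ with $\chi=1$ near $\overline{B_b}$, and a smooth real $\eta$ equal to $0$ near $\overline{B_a}$ and to $1$ near $\{|x|\geq b\}$. The first order operator $Q=[-\Delta,\eta]$ has coefficients supported in $B_b\setminus\overline{B_a}$, and $Q^*=-Q$. For $\omega\in\mathbb S^{d-1}$ define
\[
w^0=e^{i\sqrt z\,x\cdot\omega},\qquad h=R(z)Qw^0,\qquad w_{z,\omega}=\eta w^0-h .
\]
On $\cU$ we have $\sigma:=|\Ima\sqrt z|\leq|y|/(2\sqrt E)$, and $\sigma\leq1$ because $N\geq-\frac12$. It suffices to show that $w_{z,\omega}$ is holomorphic in $z$ near $\cU$, that
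\begin{equation}\label{wave}
|w_{z,\omega}(x)|\leq C(1+E)^{C}e^{\sigma|x|},\qquad z\in\cU,\ x\in\Omega,
\end{equation}
and that for real $z>0$
\begin{equation}\label{expansion}
p_{u,v}(z)=\frac{z^{\frac d2-1}}{2(2\pi)^d}\int_{\mathbb S^{d-1}}(u,w_{\bar z,\omega})(w_{z,\omega},v)\,d\omega .
\end{equation}
The right hand side of \eqref{expansion} is then the required extension.

\smallskip
\emph{Proof of \eqref{wave} for $|x|\leq b$.} If $\Theta\neq\emptyset$, Proposition~\ref{p.res} gives $\|\chi h\|\leq C(1+E)^C$. If $\Theta=\emptyset$, we write
\[
h=R(z)(P+\Delta)w^0-(1-\eta)w^0 .
\]
Here $(P+\Delta)w^0$ is supported in $\overline{B_a}$ and is $O(E^{1/2}+E)$, so \eqref{res} gives the same bound. Elliptic regularity for $(P-z)h=Qw^0$, $h|_{\partial\Omega}=0$, now bounds $h$ and $\nabla h$ by $C(1+E)^C$ on $\overline\Omega\cap\overline{B_b}$.

\smallskip
\emph{Proof of \eqref{wave} for $|x|\geq b$.} The function $G=(-\Delta-z)(\eta h)=\eta Qw^0+Qh$ is supported in a fixed compact subset of $B_b$ and is bounded by $C(1+E)^C$. For $\Ima z>0$, and then by continuation,
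\[
\eta h=K*G,\qquad K(x)=\frac i4\Bigl(\frac{\sqrt z}{2\pi|x|}\Bigr)^{\frac d2-1}H^{(1)}_{\frac d2-1}(\sqrt z\,|x|).
\]
In particular $h$ is holomorphic wherever $R_\chi$ is. For $|x|$ bounded away from $0$, the asymptotics of Hankel functions at zero and infinity give $|K(x)|\leq C(1+E)^Ce^{\sigma|x|}$, and hence \eqref{wave}, except when $d=2$ and $E$ is small. In that case they give
\[
|K(x)|\leq C|\log E|\,e^{\sigma|x|},\qquad|\nabla K(x)|\leq Ce^{\sigma|x|},
\]
and $|K(x)|\geq|\log E|/C$ for $|x|=b$. The gradient bound shows that
\[
h(x)=K(x)\int G+O(e^{\sigma|x|}),\qquad|x|\geq b .
\]
Since $h$ is bounded on $|x|=b$, we get $|\int G|\leq C/|\log E|$, and \eqref{wave} follows again.

\smallskip
\emph{Proof of \eqref{expansion}.} By polarization we may take $v=u$. Let $z=E+iy$ with $y\downarrow0$. Then
\[
p_{u,u}(E)=\lim\frac y\pi\|R(z)^*u\|^2=\lim\frac y\pi\|\eta R(z)^*u\|^2,
\]
because $R(z)^*u=\overline{R(z)\bar u}$ converges in $H^2_{\rm loc}(\overline\Omega)$. The functions
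\[
g_y=(-\Delta-\bar z)\bigl(\eta R(z)^*u\bigr)=\eta u+QR(z)^*u
\]
are supported in a fixed compact set and converge in $L^2$ to some $g_0$. By Plancherel's theorem,
\[
p_{u,u}(E)=\lim\frac{y}{\pi(2\pi)^d}\int\frac{|\hat g_y(\xi)|^2\,d\xi}{(|\xi|^2-E)^2+y^2}=\frac{E^{\frac d2-1}}{2(2\pi)^d}\int_{\mathbb S^{d-1}}|\hat g_0(\sqrt E\omega)|^2d\omega .
\]
Finally, $Q^*=-Q$ gives $\hat g_0(\sqrt E\omega)=(g_0,w^0)=(u,w_{E,\omega})$.
\end{proof}

\subsection{Estimate inside the moving balls}

Fix $s\geq d/2$. Let $f(z)=(1-iz)^{-k}$ if $N>0$, and $f(z)=(1-iz)^{k/2}$ if $N<0$. In both cases $|f(z)|\leq C(1+E)^{s/2}$ on $\cU$. Let $\psi\in C^\infty(\R;[0,1])$ be equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $j\geq0$ put
\[
E_j=2^j/t,\qquad r_j=\tfrac13t\sqrt{E_j}=\tfrac13\sqrt{2^jt},\qquad U_j=e^{-itP}f(P)\phi_j(P),
\]
where $\phi_0(E)=\psi(E/E_0)$ and $\phi_j(E)=\psi(E/E_j)-\psi(E/E_{j-1})$ for $j\geq1$. If $N<0$ let $\Lambda=\infty$. If $N>0$ we may assume that $t$ is large, and we let
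\[
\Lambda=(\kappa t/\log t)^{1/N},
\]
where $\kappa\in(0,1)$ is a small constant fixed in the next proof. Constants below do not depend on $t$ or $j$.

\begin{prop}\label{p.vel}
If $E_j\leq\Lambda$ and $u,v\in\cH$ are supported in $\overline{B_{r_j}}$, then
\[
|(U_ju,v)|\leq C\,4^{-j}\,t^{-d/2}\|u\|_{L^1}\|v\|_{L^1}.
\]
\end{prop}

\begin{proof}
Take $\|u\|_{L^1}=\|v\|_{L^1}=1$. For $j=0$, integrate \eqref{dens} over $[0,2/t]$.

For $j\geq1$, $\phi_j$ is supported in $[E_j/2,2E_j]$. The rectangle
\[
[E_j/2,2E_j]-i[0,\delta],\qquad\delta=\frac{cE_j}{2m(2E_j)},
\]
lies in $\cU$. On it $r_j/\sqrt E\leq t/2$ and $1+E\leq3\cdot2^j$. So by \eqref{dens} the function $H(z)=e^{-itz}f(z)p_{u,v}(z)$ satisfies
\[
|H(E-iy)|\leq Ct^{-d/2}\,2^{Mj}E_j^{-1}e^{-ty/2},\qquad M=q+\tfrac{d+s}2 .
\]
Fix an integer $n\geq M+2$, and set
\[
I(y)=\int\sum_{l=0}^{n-1}\phi_j^{(l)}(E)\frac{(-iy)^l}{l!}\,H(E-iy)\,dE,\qquad0\leq y\leq\delta .
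\]
Then $I(0)=(U_ju,v)$. Differentiate in $y$, use $\partial_y[H(E-iy)]=-i\partial_E[H(E-iy)]$, and integrate by parts. The sum telescopes to
\[
I'(y)=i\,\frac{(-iy)^{n-1}}{(n-1)!}\int\phi_j^{(n)}(E)H(E-iy)\,dE .
\]
Since $|\phi_j^{(l)}|\leq CE_j^{-l}$, $\delta\leq E_j$ and $tE_j=2^j$, we obtain
\[
|I(0)|\leq|I(\delta)|+\int_0^\delta|I'(y)|\,dy\leq Ct^{-d/2}\,2^{Mj}\bigl(e^{-t\delta/2}+2^{-nj}\bigr).
\]
It remains to check that $e^{-t\delta/2}\leq C2^{-nj}$. With $c'>0$ independent of $\kappa$, there are three cases.
\begin{itemize}
\item If $E_j\leq1$, then $t\delta\geq c'2^j$.
\item If $E_j>1$ and $N<0$, then $t\delta\geq c'tE_j^{|N|}\geq c'2^{|N|j}$.
\item If $1<E_j\leq\Lambda$ and $N>0$, then $t\delta\geq c't\Lambda^{-N}=(c'/\kappa)\log t$, while $2^j\leq t^{1+1/N}$.
\end{itemize}
The bound follows in each case, in the last one by taking $\kappa$ small.
\end{proof}

\subsection{Estimate outside the moving balls}

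Let $\|\jx^su\|=\|\jx^sv\|=1$. We claim that
\begin{equation}\label{sum}
\sum_{E_j\leq\Lambda}|(U_ju,v)|\leq CL\,t^{-d/2},
\end{equation}
with $L$ as in Theorem~\ref{t.weak}. Put $u_j=1_{B_{r_j}}u$ and $v_j=1_{B_{r_j}}v$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{L1}
\|u_j\|_{L^1}^2\leq C\int_{B_{r_j}}\jx^{-2s}dx\leq
\begin{cases}CL&\text{if }E_j\leq1,\\ CL(1+j)&\text{for all }j,\end{cases}
\end{equation}
and likewise for $v_j$. So Proposition~\ref{p.vel} gives $\sum_{E_j\leq\Lambda}|(U_ju_j,v_j)|\leq CLt^{-d/2}$.

The remaining terms require no oscillation. Let $\Pi_j$ be the spectral projector of $P$ on $\supp\phi_j$, and put
\[
\alpha_j(u)=\|u-u_j\|,\qquad\beta_j(u)=\|\Pi_ju\|+\alpha_j(u).
\]
We have $(U_ju,v)-(U_ju_j,v_j)=(U_j(u-u_j),v)+(U_ju_j,v-v_j)$. By the spectral theorem, this is bounded in modulus by
\[
C(1+E_j)^{s/2}\bigl(\alpha_j(u)\beta_j(v)+\beta_j(u)\alpha_j(v)\bigr).
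\]
As the radii $r_j$ grow geometrically,
\begin{equation}\label{tails}
\sum_jr_j^{2s}\alpha_j(u)^2=\int_\Omega|u|^2\sum_{r_j\leq|x|}r_j^{2s}\,\varrho\,dx\leq C .
\end{equation}
By the Cauchy--Schwarz inequality and the symmetry in $u$ and $v$, \eqref{sum} will follow from
\begin{equation}\label{last}
\sum_j(1+E_j)^s\,r_j^{-2s}\beta_j(u)^2\leq CL^2t^{-d}.
\end{equation}

If $E_j>1$, then $(1+E_j)^sr_j^{-2s}\leq Ct^{-2s}\leq Ct^{-d}$. Moreover $\sum_j\beta_j(u)^2\leq C$, by \eqref{tails}, $r_j\geq\frac13$, and the bounded overlap of the supports of the $\phi_j$. These terms contribute at most $Ct^{-d}$.

If $E_j\leq1$, then \eqref{dens} on the real axis and \eqref{L1} give $\|\Pi_ju_j\|^2\leq CLE_j^{d/2}$. Also $\alpha_j(u)^2\leq Cr_j^{-d}\leq CE_j^{d/2}$, because $r_j\sqrt{E_j}\geq\frac13$. Hence
\[
\beta_j(u)^2\leq\bigl(\|\Pi_ju_j\|+2\alpha_j(u)\bigr)^2\leq CLE_j^{d/2}=CL\,(3r_j/t)^d .
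\]
These terms contribute at most
\[
CL\,t^{-d}\sum_{2^j\leq t}r_j^{d-2s}\leq CL^2t^{-d}.
\]
This proves \eqref{last}, and therefore \eqref{sum}.

\subsection{End of the proof of Theorem~\ref{t.weak}}

Since $\sum_{j\leq J}\phi_j(E)=\psi(E/E_J)$, estimate \eqref{sum} gives, uniformly in $J$ such that $E_J\leq\Lambda$,
\[
\bigl\|\jx^{-s}e^{-itP}f(P)\psi(P/E_J)\jx^{-s}\bigr\|\leq CL\,t^{-d/2}.
\]
If $N<0$, apply this to a function in $C_0^\infty(\Omega)$ and let $J\to\infty$. This proves \eqref{weak2}.

If $N>0$, we have $s>d/2$ and $L=1$. Choose $J$ with $\Lambda/2<E_J\leq\Lambda$. By the spectral theorem,
\[
\bigl\|(1-iP)^{-k}\bigl(1-\psi(P/E_J)\bigr)\bigr\|\leq E_J^{-k}\leq C\Bigl(\frac{\log t}t\Bigr)^{k/N},
\]
and \eqref{weak1} follows.\qed

\end{document}
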